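# A SHORT PROOF OF THE EIN–KÜCHLE–LAZARSFELD BOUND FOR SESHADRI CONSTANTS

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this note is to give a short and elementary proof of the theorem of Ein, Küchle and Lazarsfeld [EKL] on the positivity of a line bundle at a very general point of a complex projective variety.

Consider a nef line bundle $L$ on a projective variety $X$. Following Demailly [De], one attaches to each point $x\in X$ the *Seshadri constant*
$$\epsilon(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\operatorname{mult}_x C},$$
where $C$ runs over the curves through $x$. Miranda found ample bundles for which this number is arbitrarily small at special points. On a smooth surface, however, Ein and Lazarsfeld [EL] proved that an ample bundle has $\epsilon(L,x)\ge 1$ away from a countable set. The result in all dimensions is the following.

**Theorem 1** ([EKL]). *Suppose that $L$ is nef and big, and that $\dim X=n\ge 1$. Then a very general point $x\in X$ satisfies*
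$$\epsilon(L,x)\ge \frac1n .$$
*For each $\delta>0$, the inequality $\epsilon(L,x)>1/(n+\delta)$ holds on a dense Zariski-open set.*

We also prove, with the same constants, the more general Theorem 3.1 of [EKL], which bounds $\epsilon(L,x)$ in terms of the degrees of subvarieties. Nakamaye [Na] and Ballaÿ [Ba] have since raised the constant $1/n$ slightly. Those refinements are not treated here.

The proofs known to us all depend on placing the objects of the argument in algebraic families. The original one resolves the singularities of $X$, extracts from the Hilbert scheme a family of curves violating the bound, and sweeps out with them a chain of subvarieties of a product $X\times T$. It then constructs a family of singular divisors, applies differential operators of high order along $T$, and compares multiplicities on $X\times T$ with those on the fibres. Families of divisors are differentiated in the same way in [KS] and in the textbook account [La, §5.2].

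The most economical earlier argument, and the closest to ours, is Ballaÿ's. He replaces the chain by asymptotic base loci, and draws on three results from the theory of successive minima of Ambro and Ito [AI]. These are the constancy of the minima at very general points, the equality of the last minimum with the Seshadri constant, and a multiplicity estimate along base loci that is itself deduced from [EKL, Proposition 2.3].

The proof below needs none of these constructions. They are replaced by a statement about one linear series and two points:

> If a section of a line bundle vanishes to order $a$ at a smooth point $y$ and to order $b$ at a very general point $z$, then another section of the same bundle is non-zero at $z$ and vanishes to order at least $a-b$ at $y$.

Here the meaning of "very general" depends on the bundle, but not on the section or on $y$ (Proposition 2.1). This uniformity is the source of the simplification. It lets one lower $b$ a unit at a time without moving the points, so that generic smoothness and the chain rule suffice for the proof. It also lets one apply the statement to a section chosen arbitrarily.

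We therefore fix a single section of $kL$ with high order at one point, and take a maximal subvariety $Z\subsetneq X$ along which its order is large relative to the codimension. Induction on dimension gives a point $y\in Z$ at which all curves in $Z$ obey the desired bound. Any other curve through $y$ contains a point $z$ where the order has dropped, and the two-point statement yields the bound for that curve.

Several of the ideas involved are old. Proposition 2.1 is a pointwise counterpart of the differentiation result of [EKL], and the first-order computation in its proof is the classical one for a moving singular point, used on surfaces in [EL]. Related estimates along base loci appear in [Na, §1], [AI, Lemma 2.18] and [HJL, Lemma 5.3]. The last of these is also proved by generic smoothness, after the base loci have been assembled into a family. The choice of $Z$ is a form of the gap lemma of [ELN] and [KS, 2.3.2]. Separating the curves inside a subvariety from the others, and finishing by induction and semicontinuity, is the scheme of [Ba].

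The textbook facts that we quote are listed in §0. In §1 we recall why it is enough to find one good point. The two-point statement is proved in §2 and the main theorem in §3. A further application of the two-point statement, not needed for the theorem, is given in §4.

## §0. Notation and Conventions.

(0.1). The ground field is $\mathbf C$. Varieties, subvarieties and curves are reduced and irreducible, and may be singular. The smooth locus of $X$ is denoted by $X^\circ$.

(0.2). A subset of a variety $X$ is *thin* if it is a countable union of proper Zariski-closed subsets. A thin set is never all of $X$, since $\mathbf C$ is uncountable. If $\mathcal B$ is thin in $X$ and $Z\not\subset\mathcal B$ is a subvariety, then $Z\cap\mathcal B$ is thin in $Z$. "Very general" means "outside some thin set".

(0.3). We write $\operatorname{ord}_x s$ for the order of vanishing at $x\in X^\circ$ of a section $s$ of a line bundle. If $V$ is a finite-dimensional space of sections, the condition $\operatorname{ord}_x s\ge a$ is the vanishing of a jet, so it defines a Zariski-closed subset of $V\times X^\circ$.

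(0.4). We use the following standard facts. In (a)–(c), $X$ is a projective variety of dimension $n\geq 1$.

* **(a)** If a section $s$ of a line bundle $M$ is not identically zero on a curve $C$, then $M\cdot C\ge \operatorname{ord}_y s\cdot\operatorname{mult}_yC$ for every $y\in C\cap X^\circ$ [Fu, §12.4].
* **(b)** If $L$ is nef, then $h^0(X,kL)=(L^n)\,k^n/n!+O(k^{n-1})$ [La, 1.4.41]. In particular, a nef bundle is big exactly when $L^n>0$.
* **(c)** A line bundle is big if and only if it is numerically equivalent to $A+F$, where $A$ is an ample and $F$ an effective $\mathbf Q$-Cartier divisor [La, 2.2.7].
* **(d)** The sum of a nef and an ample class is ample, and ampleness on the fibres of a proper morphism is a Zariski-open condition on the base [La, 1.4.10, 1.2.17].
* **(e)** A morphism of smooth varieties is a submersion at all points lying over some dense Zariski-open subset of the target [Ha, III.10.7]. (If the morphism is not dominant, take an open set that misses the image.)

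## §1. Seshadri Constants.

A lower bound at one smooth point spreads to an open set. This is well known (see [EKL, Lemma 1.4] and [Ba, Lemma 1.1]), and we give the usual proof.

**Lemma 1.1.** *Let $L$ be a nef and big line bundle on a projective variety $X$. If $\epsilon(L,y)>\beta>0$ for some $y\in X^\circ$, then $\epsilon(L,x)>\beta$ for all $x$ in a dense Zariski-open set.*

**Proof.** Write $L\equiv A+F$ as in (0.4c), and pick a rational number $q$ with $\beta<q<\epsilon(L,y)$. For small rational $\eta>0$, the class
$$H=(1-\eta)L+\eta A\equiv L-\eta F$$
is ample and satisfies $\epsilon(H,y)\ge(1-\eta)\,\epsilon(L,y)>q$.

Let $f_x$ be the blow-up of a point $x\in X^\circ$, and $E_x$ its exceptional divisor. The class $f_y^*H-tE_y$ is ample for small $t>0$ and nef for $t=\epsilon(H,y)$, so it is ample for $t=q$. These blow-ups are the fibres over $X^\circ$ of the blow-up of the diagonal in $X\times X^\circ$. By (0.4d), $f_x^*H-qE_x$ is therefore ample for all $x$ in a dense open set. If in addition $x\notin\operatorname{Supp}F$, every curve $C$ through $x$ satisfies
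$$L\cdot C\ \ge\ H\cdot C\ >\ q\operatorname{mult}_xC .$$
Thus $\epsilon(L,x)\ge q>\beta$. $\square$

## §2. A Multiplicity Lemma.

This section contains the two-point statement, which is where characteristic zero enters.

**Proposition 2.1.** *Let $M$ be a line bundle on a projective variety $X$, and put $V=H^0(X,M)$. There is a thin set $\mathcal V\subset X$, containing the singular locus, with the following property. For every non-zero $s\in V$, every $y\in X^\circ$ and every $z\in X\setminus\mathcal V$, there exists $s'\in V$ such that*
$$s'(z)\neq0\qquad\text{and}\qquad \operatorname{ord}_y s'\ \ge\ \operatorname{ord}_y s-\operatorname{ord}_z s .$$

**Proof.** For integers $a,b\ge0$, the set
$$I_{a,b}=\{(s,y,z)\in V\times X^\circ\times X^\circ \mid \operatorname{ord}_y s=a,\ \operatorname{ord}_z s=b\}$$
is locally closed by (0.3). Partition it into finitely many smooth locally closed varieties. By (0.4e), the projection $(s,y,z)\mapsto z$ of each piece is a submersion over the complement of a proper closed subset of $X$. Let $\mathcal V$ be the union of the singular locus and of these countably many closed subsets.

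Now let $s,y,z$ be as in the statement, say $(s,y,z)\in I_{a,b}$. We use induction on $b$. If $b=0$, take $s'=s$.

Suppose that $b\ge1$. Fix holomorphic coordinates and a trivialization of $M$ near each of $y$ and $z$. The leading form of $s$ at $z$ is not constant, so there is a coordinate direction $v$ with
$$\operatorname{ord}_z(\partial_v s)=b-1 .$$
Since $z\notin\mathcal V$, we can lift $v$ to a tangent vector of the smooth piece containing $(s,y,z)$. Hence there is a holomorphic arc $(s_t,y_t,z_t)$ in $I_{a,b}$, equal to $(s,y,z)$ at $t=0$, with $\dot z=v$. Here a dot denotes the derivative at $t=0$. Note that $\dot s$ is again an element of the vector space $V$.

For each $t$, the function $w\mapsto s_t(z_t+w)$ has no Taylor terms of degree less than $b$. The same is then true of its $t$-derivative at $t=0$, which by the chain rule is $(\dot s+\partial_{\dot z}s)(z+w)$. Arguing likewise at $y$, we obtain
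$$\operatorname{ord}_z(\dot s+\partial_v s)\ge b,\qquad \operatorname{ord}_y(\dot s+\partial_{\dot y}s)\ge a .$$
The first inequality gives $\operatorname{ord}_z\dot s=b-1$, and in particular $\dot s\ne0$. The second gives $\operatorname{ord}_y\dot s\ge a-1$. The induction hypothesis, applied to $(\dot s,y,z)$, now provides $s'\in V$ with $s'(z)\ne0$ and $\operatorname{ord}_y s'\ge(a-1)-(b-1)=a-b$. $\square$

## §3. The Main Theorem.

We now prove the theorem in its general form.

**Theorem 3.1** ([EKL]). *Let $X$ be a projective variety of dimension $n\ge1$, $L$ a nef line bundle, $\mathcal B\subset X$ a thin set and $\alpha>0$ a real number. Assume that*
$$L^r\cdot Y\ \ge\ (r\alpha)^r \tag{3.1.1}$$
*whenever $Y\not\subset\mathcal B$ is a subvariety of dimension $r$, with $1\le r\le n$. Then $\epsilon(L,x)\ge\alpha$ at a very general point $x\in X$. More precisely, for each $\beta$ with $0<\beta<\alpha$, one has $\epsilon(L,x)>\beta$ on a dense Zariski-open set.*

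Theorem 1 is a special case. Indeed, if $L$ is nef and big, write $L\equiv A+F$ as in (0.4c) and take $\mathcal B=\operatorname{Supp}F$. For $Y\not\subset\mathcal B$ the restriction $L|_Y$ is again nef and big, so the integer $L^r\cdot Y$ is at least $1\ge(r/n)^r$. Thus Theorem 3.1 applies with $\alpha=1/n$ and $\beta=1/(n+\delta)$.

In view of Lemma 1.1, the task is to produce a single good point.

**Proposition 3.2.** *Let $X$ be a projective variety of dimension $n\ge0$, $L$ a nef line bundle, $\mathcal B\subset X$ a thin set and $\gamma>0$ a real number. Assume that $L^r\cdot Y>(r\gamma)^r$ for every subvariety $Y\not\subset\mathcal B$ of dimension $r\ge1$. Then there is a point $y\in X\setminus\mathcal B$ such that*
$$L\cdot C\ \ge\ \gamma\operatorname{mult}_yC \tag{3.2.1}$$
*for every curve $C\subset X$ through $y$.*

**Proof.** We argue by induction on $n$. If $n=0$, then $\mathcal B$ is empty and there are no curves. Suppose that $n\ge1$.

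(3.3). *The section.* Since $L^n>(n\gamma)^n$, by (0.4b) we can fix an integer $k\geq 1$ such that, with $m=k\gamma$,
$$h^0(X,kL)>\binom{\lfloor nm\rfloor+n}{n}.$$
Enlarge $\mathcal B$ so that it contains the thin set $\mathcal V$ which Proposition 2.1 attaches to $M=kL$, and choose any point $x\notin\mathcal B$. This point is smooth, and the binomial coefficient counts the Taylor coefficients at $x$ of degree at most $nm$. So there is a non-zero section $s\in H^0(X,kL)$ with $\operatorname{ord}_x s>nm$.

(3.4). *The subvariety.* Call a subvariety $W\subset X$ *heavy* if it contains $x$ and
$$\operatorname{ord}_p s>m\cdot\operatorname{codim}W\qquad\text{for all }p\in W\cap X^\circ .$$
The point $x$ is heavy, and $X$ is not. Let $Z$ be a maximal heavy subvariety, and let $c\ge1$ be its codimension.

The set $\{p\in X^\circ\mid\operatorname{ord}_p s>m(c-1)\}$ is closed in $X^\circ$, and its closure $\Sigma$ in $X$ contains $Z$. Any subvariety of $\Sigma$ strictly containing $Z$ would have codimension at most $c-1$ in $X$, and so would be heavy. Hence $Z$ is an irreducible component of $\Sigma$.

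Let $\mathcal B'$ be the union of $\mathcal B$ with the other components of $\Sigma$. Then $Z\cap\mathcal B'$ is thin in $Z$, because $x\in Z\setminus\mathcal B$ and no other component contains $Z$. The order of $s$ exceeds $mc$ on $Z\setminus\mathcal B'$, and is at most $m(c-1)$ outside $Z\cup\mathcal B'$. Therefore
$$\operatorname{ord}_y s-\operatorname{ord}_z s>m\qquad\text{for all }\ y\in Z\setminus\mathcal B',\ \ z\in X\setminus(Z\cup\mathcal B'). \tag{3.4.1}$$

(3.5). *The point.* The triple $(Z,\,L|_Z,\,Z\cap\mathcal B')$ inherits the hypothesis of the Proposition, and $\dim Z<n$. By induction there is a point $y\in Z\setminus\mathcal B'$ such that (3.2.1) holds for all curves through $y$ that lie in $Z$.

Let $C$ be a curve through $y$ that does not lie in $Z$. As $y\notin\mathcal B'$, the set $C\cap(Z\cup\mathcal B')$ is thin in $C$, and we may pick $z\in C$ outside it. By (3.4.1) and Proposition 2.1, there is a section $s'$ of $kL$ with $s'(z)\ne0$ and $\operatorname{ord}_y s'>m$. This section is not identically zero on $C$, so (0.4a) gives
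$$k\,(L\cdot C)\ \ge\ m\operatorname{mult}_yC\ =\ k\gamma\operatorname{mult}_yC .$$
Thus (3.2.1) holds for $C$ as well. $\square$

(3.6). **Proof of Theorem 3.1.** Taking $Y=X$ in (3.1.1) shows that $L$ is big. Given $0<\beta<\alpha$, choose $\gamma$ with $\beta<\gamma<\alpha$, and apply Proposition 3.2 with the singular locus added to $\mathcal B$. We get a smooth point $y$ with $\epsilon(L,y)\ge\gamma>\beta$. By Lemma 1.1, $\epsilon(L,x)>\beta$ on a dense open set $U_\beta$. Finally, $\epsilon(L,x)\ge\alpha$ on the intersection of the $U_\beta$ over all rational $\beta\in(0,\alpha)$, and the complement of this intersection is thin. $\square$

## §4. An Application.

The consequences for adjoint and pluricanonical series in [EKL] depend only on the statement of the main theorem, and we do not repeat them. We record instead that Proposition 2.1 extends the inequality (0.4a) to curves contained in the divisor. Write $\operatorname{mult}_CD$ for the multiplicity of $D$ at a general point of $C$.

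**Corollary 4.1.** *On a smooth projective variety $X$ there is a thin set $\mathcal W$ such that*
$$D\cdot C\ \ge\ (\operatorname{mult}_yD-\operatorname{mult}_CD)\cdot\operatorname{mult}_yC$$
*for every effective divisor $D$, every curve $C\not\subset\mathcal W$ and every point $y\in C$.*

**Proof.** Put $A=K_X+(\dim X+1)H$ with $H$ very ample. By Kodaira vanishing and Mumford's regularity theorem [La, 1.8.5], every line bundle numerically equivalent to $A$ is globally generated. Choose one line bundle $M$ in each of the countably many numerical classes. Let $\mathcal W$ be the union of the thin sets that Proposition 2.1 attaches to all the bundles $kM+A$ with $k\ge1$.

Given $D$, $C$ and $y$, let $M$ be the chosen bundle with $M\equiv D$. Pick $z\in C\setminus\mathcal W$ with $\operatorname{mult}_zD=\operatorname{mult}_CD$, and a divisor $G\in|A+k(M-D)|$ missing $z$. Proposition 2.1, applied to an equation of $kD+G\in|kM+A|$, together with (0.4a) yields
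$$(kD+A)\cdot C\ \ge\ k\,(\operatorname{mult}_yD-\operatorname{mult}_CD)\cdot\operatorname{mult}_yC .$$
Divide by $k$ and let $k\to\infty$. $\square$

On a surface, the case $D=C$ reads $C^2\ge\mu(\mu-1)$, where $\mu=\operatorname{mult}_yC$. This is the inequality from which the sharp bound of [EL] is deduced by the Hodge index theorem.
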